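# Exact crossover from nonadiabatic to adiabatic electron transfer at high barriers: Rate law and rate constant of the spin-boson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal electron transfer rate of the spin-boson model is determined in the limit of a high activation barrier, nonperturbatively in the electronic coupling. We prove that the occupation probability converges to a single exponential, uniformly for all times, and we obtain the rate constant with its exact prefactor. The prefactor is a universal function of two variables, one for adiabaticity and one for nuclear tunneling. It is given by the transmission probability of a linear curve crossing. The result holds for a class of baths that includes the Ohmic spectral density with exponential cutoff, and for any bias in the normal Marcus regime. In this limit, the Marcus interpolation formula used to fit simulation data can be wrong by an arbitrarily large factor.

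## I. Introduction

The standard model of electron transfer (ET) in a condensed phase couples two electronic states, with tunnel splitting $\Delta$ and bias $\epsilon$, to a harmonic bath with reorganization energy $\Lambda$ [1,2]. For small $\Delta$ the rate follows from the golden rule. For large $\Delta$ the reaction proceeds on the lower adiabatic surface. In between there are two questions: does a rate constant exist, and what is its value?

Mühlbacher and Egger [3] addressed both by real-time path-integral Monte Carlo simulations, for an Ohmic bath with cutoff $\omega_c$ and $\epsilon=0$. They found exponential decay over much of the crossover region. Their rates were well fitted by a Marcus interpolation formula with solvent frequency $\omega_r=\omega_c/2$ [4], which they modified empirically at lower temperatures. Biased reactions were treated in Ref. [5].

Hierarchical equations and tensor networks have since extended the reach of simulations [6], and there are bounds on their cost [7]. A simulation nevertheless covers a finite time at given parameters, while the relaxation time grows exponentially with the barrier.

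Analytical theories of the crossover fall into three groups. The first uses Landau–Zener probabilities or the Zhu–Nakamura solution of the linear curve-crossing problem [8–10]. The second resums or interpolates perturbative rates [11,12]. The third consists of nonadiabatic instanton theories [13]. These theories involve approximations whose errors are not controlled. The rigorous derivations of ET rates known to us are perturbative, either in the bath coupling [14] or in $\Delta$ [15], and so do not reach the crossover.

Here we answer both questions in a high-barrier limit that contains the crossover. We prove that the populations relax exponentially, with an error that vanishes uniformly in time, and that the forward rate is

$$
k_f=\frac{\Omega}{2\pi}\,K(d,\eta)\,e^{-\beta(\Lambda-\epsilon)^2/4\Lambda}. \tag{1}
$$

Here $\Omega$ is the root-mean-square bath frequency, and $K$ is defined in Eq. (7) below. A thermally averaged curve-crossing probability is what the theories of Refs. [8–10] suggest, and we do not claim that idea. The new result is that Eq. (1) is the true relaxation rate of the full Hamiltonian dynamics. No Markov, classical-bath or no-recrossing assumption is made.

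Section II defines the model and the limit. Section III describes the method in five lemmas, which are proved in the Appendix. Section IV gives the theorem and compares it with earlier formulas, and Sec. V concludes.

## II. Electron transfer theory

We set $\hbar=k_B=1$ and use the conventions of Ref. [3]. The Hamiltonian is

$$
H=-\frac\Delta2\sigma_x+\frac\epsilon2\sigma_z-\frac12\sigma_z\mathcal E+H_{\rm osc},\qquad \mathcal E=2\sum_\alpha C_\alpha X_\alpha ,
$$

where $H_{\rm osc}$ describes the oscillators. The spectral density is

$$
J(\omega)=\pi\Lambda\,\frac{\omega}{\Omega}\,m(\omega/\Omega). \tag{2}
$$

The fixed shape function $m\ge0$ is smooth on $[0,\infty)$ and decreases rapidly together with all its derivatives. It satisfies $m(0)>0$ and $\int m\,d\xi=\int\xi^2m\,d\xi=1$. The bath $J=2\pi\alpha\omega e^{-\omega/\omega_c}$ of Ref. [3] has $\Lambda=2\alpha\omega_c$, $\Omega=\sqrt2\,\omega_c$ and $m(\xi)=\sqrt2e^{-\sqrt2\xi}$.

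Put $b=\epsilon/\Lambda$ and $X=\mathcal E-\epsilon$. Displacing the oscillators so that they are centered at $X=0$, and dropping a constant, gives

$$
H=H_0-\frac\Delta2\sigma_x,\qquad H_0=H_B-\frac12(\sigma_z-b)X. \tag{3}
$$

Here $H_B$ is again a free bath with spectral density (2). Let $\Pi_\pm$ project on the donor ($+$) and the acceptor ($-$), and put

$$
s_\pm=\pm1-b,\qquad H_\pm=H_B-\tfrac12s_\pm X,\qquad Z_\pm={\rm tr}\,e^{-\beta H_\pm}=Z_Be^{\beta\Lambda s_\pm^2/4}.
$$

The equilibrated donor and acceptor states are $\rho_\pm=\Pi_\pm e^{-\beta H_\pm}/Z_\pm$. With $\Pi(t)=e^{iHt}\Pi_+e^{-iHt}$, the observables are

$$
p_\pm(t)={\rm tr}[\rho_\pm\Pi(t)],\qquad P(t)=2p_+(t)-1,\qquad C(t)=\langle\sigma_z(0)\sigma_z(t)\rangle_\beta . \tag{4}
$$

The *high-barrier limit* is any sequence of parameters along which

$$
\beta\Lambda\to\infty,\qquad \beta\Delta,\ \ \theta=\beta^3\Lambda\Omega^2,\ \ b\quad\text{converge}, \tag{5}
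$$

with limits $0<\beta\Delta<\infty$, $0<\theta<\infty$ and $|b|<1$. The bath becomes slow, $\beta\Omega\to0$. Nuclear tunneling near the crossing survives and is measured by $\theta$.

To define the crossover function, consider for real $E$ the equations

$$
\frac{dc_+}{dy}=id\,e^{-i\Theta}c_-,\qquad \frac{dc_-}{dy}=-id\,e^{i\Theta}c_+,\qquad \Theta=4\Big(Ey-\frac{\eta y^3}{3}\Big), \tag{6}
$$

with $c_+(-\infty)=1$ and $c_-(-\infty)=0$. Then

$$
K(d,\eta)=\int_{-\infty}^\infty dE\,e^{-E}N(E),\qquad N(E)=1-|c_+(\infty)|^{-2}. \tag{7}
$$

The function $N$ is the reaction probability at a linear crossing with slopes of opposite sign [10]. The arguments in Eq. (1) are the limiting values of

$$
d=\beta\Delta\sqrt{1-b^2},\qquad \eta=\theta(1-b^2)^2 .
$$

For comparison, the formula used in Ref. [3] is

$$
k_f^{cl}=\frac{\Delta^2}{4+\pi\Delta^2/(\Lambda\omega_r)}\sqrt{\frac{\pi\beta}{\Lambda}}\;e^{-\beta(\Lambda-\epsilon)^2/4\Lambda}. \tag{8}
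$$

## III. Analytical method

In this section and the Appendix we set $\beta=1$, so that $\Omega=\sqrt{\theta/\Lambda}$. Constants $c,C>0$ do not depend on $\Lambda$ or on time.

The free bath correlation function is

$$
L(z)=\langle X(z)X\rangle_B=\int_{-\infty}^\infty d\omega\,S(\omega)e^{-i\omega z},\qquad
S(\omega)=\frac\Lambda\Omega\,m\Big(\frac{|\omega|}\Omega\Big)\kappa(\omega), \tag{9}
$$

where $\kappa(\omega)=\omega/(1-e^{-\omega})$ and $-1\le{\rm Im}\,z\le0$. The operator $Y=\dot X/2\theta$ satisfies $[X,Y]=i$.

Traces are first taken for finitely many oscillators and divided by $Z_B$. Expansion in $\Delta$ turns them into absolutely convergent sums over spin paths of Gaussian expressions, which depend on the bath only through $L$. The continuum limit is taken first, at fixed $t$ and $\Lambda$. The identities and norm inequalities below pass to that limit, and all decay properties of $L$ refer to it.

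The strategy is to extract the exponentially small rate from an exact identity. After that, additive errors that tend to zero are sufficient.

### A. Flux identity

Let $g(x)=\pi^{-1/4}e^{-x^2/2}$, $f_+(x)=\int_{-\infty}^xg^2$ and $f_-=1-f_+$. Define

$$
W_\pm=e^{-H/2}f_\pm(X)e^{-H/2},\qquad r_\pm(t)={\rm tr}[W_\pm\Pi(t)]/Z_\pm .
$$

**Lemma 1.** *In trace norm, $\|W_\pm/Z_\pm-\rho_\pm\|_1\to0$. Hence $\sup_t|r_\pm(t)-p_\pm(t)|\to0$.*

We regard Hilbert–Schmidt operators as vectors, with

$$
\langle\Phi,\Phi'\rangle={\rm tr}(\Phi^\dagger\Phi')/(\Omega Z_B).
$$

Put $\Psi_1=e^{-H/2}g(X)$ and $\Psi_2=e^{-H/2}g(X)Y$. Since $i[H,f_+(X)]=2\theta\,gYg$, we have exactly

$$
\dot r_\pm(t)=\mp\frac{\Omega Z_B}{Z_\pm}\,j(t),\qquad j(t)=2\theta\langle\Psi_2,\Pi(t)\Psi_1\rangle. \tag{10}
$$

Thus $-\dot r_+$ is the symmetrized flux-side function of Miller, Schwartz and Tromp [16], with a smooth dividing surface. The Arrhenius factor is $Z_B/Z_\pm$. It remains to find $j(t)$ for all $t$.

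### B. Crossing region

On $L^2(\mathbb R)\otimes\mathbb C^2$, with $[x,y]=i$ and the limiting parameter values, let

$$
h_0=\theta y^2-\tfrac12(\sigma_z-b)x,\qquad h=h_0-\tfrac\Delta2\sigma_x .
$$

Put $\psi_1=e^{-h/2}g(x)$ and $\psi_2=e^{-h/2}g(x)y$, with the ordinary Hilbert–Schmidt inner product. Appendix C shows that these operators are well defined.

We compare the two models through test vectors. Let $U(u,v)=e^{i(uX+vY)}$, and let $\mathcal A$ be the set of operators

$$
a(X,Y)=\int du\,dv\;\hat a(u,v)\,U(u,v),
$$

where $\hat a$ is a $2\times2$ matrix of polynomials times $e^{-u^2-v^2}$. Put

$$
\Phi_a=a(X,Y)e^{-H_B/2},\qquad \phi_a=a(x,y)e^{-\theta y^2/2}.
$$

The $\phi_a$ are dense among Hilbert–Schmidt operators. Indeed, the $a(x,y)$ are dense, and $e^{-\theta y^2/2}$ is bounded, self-adjoint and injective.

**Lemma 2.** *At fixed real times, each inner product between vectors of the forms $e^{-iHt}\Psi_n$ and $e^{-iH_0t'}\Phi_a$ converges to the corresponding inner product between $e^{-iht}\psi_n$ and $e^{-ih_0t'}\phi_a$.*

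**Lemma 3.** *The limits $\psi_n^{\rm out}=\lim_{t\to\infty}e^{ih_0t}e^{-iht}\psi_n$ exist in norm, and*

$$
2\theta\langle\psi_2^{\rm out},\Pi_\pm\psi_1^{\rm out}\rangle=\pm K/2\pi,\qquad 0<K<\infty .
$$

*Moreover, $K(d,\eta)\le Ce^{d/2}$ for $\eta\le1$, with an absolute constant $C$.*

### C. Descent into the wells and loss of memory

Put $t_1=\Lambda^{9/10}$. This time is long compared with $1/\Omega$ and exponentially short compared with the relaxation time. The next lemma shows that a wave packet that has left the crossing stays on its diabatic surface until $t_1$.

**Lemma 4.** *For each $a\in\mathcal A$ there is a constant $C_a$ such that, for every $M\ge1$,*

$$
\limsup_{\Lambda\to\infty}\big\|e^{-iH(t_1-M)}e^{-iH_0M}\Phi_a-e^{-iH_0t_1}\Phi_a\big\|\le C_a/M .
$$

The last lemma shows that after $t_1$ the packet has the same future as an equilibrated well. The bath correlations may decay only as $t^{-2}$.

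**Lemma 5.** *For $a,a'\in\mathcal A$,*

$$
\sup_{t\ge0}\Big|\langle e^{-iH_0t_1}\Phi_{a'},\Pi(t)e^{-iH_0t_1}\Phi_a\rangle-\sum_{\sigma=\pm}p_\sigma(t)\langle\Phi_{a'},\Pi_\sigma\Phi_a\rangle\Big|\to0 .
$$

## IV. Results

### A. Validity of the rate description

**Theorem.** *Let $k_f$ be given by Eq. (1), and put*

$$
k_b=e^{-\beta\epsilon}k_f,\qquad k_{th}=k_f+k_b,\qquad P_\infty=-\tanh(\beta\epsilon/2).
$$

*In the limit (5), uniformly for all $t\ge0$,*

$$
\begin{aligned}
p_+(t)-p_-(t)&=e^{-k_{th}t}+o(1),\\
P(t)&=P_\infty+(1-P_\infty)e^{-k_{th}t}+o(1),\\
C(t)&=P_\infty^2+(1-P_\infty^2)e^{-k_{th}t}+o(1).
\end{aligned} \tag{11}
$$

*Uniformly for $t\ge\beta(\beta\Lambda)^{9/10}$, the flux-side function satisfies*

$$
-\dot r_+(t)=k_f\big[e^{-k_{th}t}+o(1)\big]. \tag{12}
$$

In particular, the flux-side function has a plateau of height $k_f$ throughout $\beta(\beta\Lambda)^{9/10}\le t\ll1/k_{th}$.

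*Proof.* Set $\beta=1$ and fix $\delta>0$. Choose $a_1,a_2\in\mathcal A$ with $\|\psi_n^{\rm out}-\phi_{a_n}\|<\delta$. Then choose $M$ so large that

$$
\|e^{-ihM}\psi_n-e^{-ih_0M}\phi_{a_n}\|<2\delta,\qquad C_{a_n}/M<\delta .
$$

Lemma 2 transfers the first inequality to the full model. Lemma 4 and unitarity then give

$$
\limsup_{\Lambda\to\infty}\|e^{-iHt_1}\Psi_n-e^{-iH_0t_1}\Phi_{a_n}\|\le3\delta .
$$

The norms $\|\Psi_n\|$ are bounded by Lemma 2, and $\|\Pi(t)\|=1$. We may therefore make this replacement in $j(t_1+t)$ with an error $O(\delta)$, uniformly in $t$. Apply Lemma 5, then Lemmas 2 and 3, and let $\delta\to0$. This gives

$$
\sup_{t\ge0}\Big|j(t_1+t)-\frac K{2\pi}\big[p_+(t)-p_-(t)\big]\Big|\to0 . \tag{13}
$$

Also $|j(t)|\le C$ for all $t$.

Let $D=r_+-r_-$. Since $k_f=(\Omega K/2\pi)Z_B/Z_+$ and $k_b=(\Omega K/2\pi)Z_B/Z_-$, Eq. (10) reads

$$
\dot D=-(2\pi/K)\,k_{th}\,j .
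$$

As $K>0$ and $k_{th}t_1\to0$, the function $D$ changes by $o(1)$ over any interval of length $t_1$. Lemma 1 and Eq. (13) now give

$$
\dot D(t)=-k_{th}\,[D(t)+o(1)]\quad\text{uniformly for }t\ge t_1,
$$

and $D=1+o(1)$ on $[0,t_1]$. Integration yields $D(t)=e^{-k_{th}t}+o(1)$. The error is uniform in $t$ because $\int_0^tk_{th}e^{-k_{th}(t-t')}dt'\le1$. This proves the first line of Eq. (11), and Eq. (12) follows from Eqs. (10) and (13).

By Eq. (10), $Z_+r_++Z_-r_-$ is constant in time. By Lemma 1 its value is $Z_++o(Z_++Z_-)$. With $\pi_\pm=Z_\pm/(Z_++Z_-)$, it follows that

$$
p_\pm(t)=\pi_+\pm\pi_\mp e^{-k_{th}t}+o(1).
$$

Since $\pi_+-\pi_-=P_\infty$, this gives $P(t)$. Finally, $W_++W_-=e^{-H}$. By Lemma 1, the Gibbs state therefore differs from $\pi_+\rho_++\pi_-\rho_-$ by $o(1)$ in trace norm. Hence

$$
C=\pi_+(2p_+-1)-\pi_-(2p_--1)+o(1),
$$

which is the last line of Eq. (11). ∎

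### B. Special cases

The known asymptotics of the linear crossing [8,10,13] connect Eq. (1) with familiar results. We quote them for orientation. They are not used in any proof.

For $d\to0$, the Born approximation to Eq. (6) is an Airy function, and

$$
K\simeq\frac{\pi^{3/2}d^2}{2\sqrt\eta}\,e^{\eta/192}.
$$

This is the golden rule rate with its nuclear tunneling correction.

For $\eta\to0$ at fixed $d^2/\sqrt\eta$, two Landau–Zener passages and an average over their relative phase give Holstein's form,

$$
K\simeq\int_0^\infty dE\,e^{-E}\frac{2p_{LZ}}{1+p_{LZ}},\qquad p_{LZ}=1-e^{-\pi d^2/(4\sqrt{\eta E})}.
$$

For $\eta\to0$ at fixed $d$, one has $K\simeq e^{d/2}$. This is transition state theory on the lower adiabatic surface.

### C. Crossover regime

The theorem has three consequences for the crossover.

First, the rate depends on the bath only through $\Lambda$ and $\Omega$. The shape $m$, and with it the friction on the reaction coordinate, drops out. A bias changes the prefactor only by rescaling the two arguments of $K$.

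Second, Eq. (8) with $\omega_r=\omega_c/2$ misses the crossover at high barriers. Its adiabaticity parameter $\pi\Delta^2/(\Lambda\omega_r)$ vanishes as $(\beta\Lambda)^{-1/2}$ in the limit (5). Therefore

$$
\frac{k_f^{cl}}{k_f}\to\frac{\pi^{3/2}d^2}{2\sqrt\eta\,K(d,\eta)}\ \ge\ \frac{c\,d^2e^{-d/2}}{\sqrt\eta}\qquad(\eta\le1),
$$

where the inequality is from Lemma 3. The ratio is unbounded as $\eta\to0$. The relevant Landau–Zener parameter is $d^2/\sqrt\eta=\Delta^2/(\Omega\sqrt{\Lambda T})$, as opposed to $\Delta^2/(\Omega\Lambda)$.

Third, Ref. [3] proposed the empirical law $\omega_r=(\omega_c/2)(\omega_c/\Lambda)^q$. With it, the adiabaticity parameter in Eq. (8) scales as $(\beta\Lambda)^{(3q-1)/2}$. Among fixed exponents, only $q=1/3$ gives the finite, nonzero limit needed to describe the crossover. The fitted exponents in Ref. [3] rise to $0.26$ as the temperature is lowered. Those fits were made at low barriers, and we do not claim to have derived them.

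## V. Conclusions and discussion

At high barriers, two-state kinetics follows from the spin-boson Hamiltonian across the crossover from nonadiabatic to adiabatic ET. It holds on the whole relaxation timescale and beyond, and the rate is given by Eq. (1). In this regime the many-body rate problem reduces exactly to the pair of ordinary differential equations (6). This provides a benchmark for approximate rate theories at barriers that are hard to reach by simulation.

The result is asymptotic, and we give no error estimate at a specified finite barrier. It does not cover the inverted regime, deep tunneling at fixed $\beta\omega_c$, or the low-temperature transient regime of Ref. [3]. The Debye bath, for which $\Omega$ is infinite and solvent friction matters [11], also lies outside the class (2).

## Appendix: Proofs of the lemmas

### A. Proof of Lemma 1

Taylor expansion in Eq. (9) gives

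$$
L(z)=2\Lambda+\ell(z),\qquad \ell(z)\to\theta\big(\tfrac16-iz-z^2\big). \tag{A1}
$$

The convergence is uniform on bounded parts of the strip $-1\le{\rm Im}\,z\le0$, and it holds for the first two derivatives as well.

Write $W_+=VV^\dagger$ with $V=e^{-H/2}\sqrt{f_+(X)}$, and let $V_0=\Pi_+e^{-H_+/2}$. It suffices to show ${\rm tr}|V-V_0|^2=o(Z_+)$.

Expand $V$ in $\Delta$. A term $V_\sigma$ is labeled by a spin path on $[0,1/2]$. The total weight of all paths is $2e^{\Delta/4}$. Let $\bar s\in[s_-,s_+]$ be the time average of $s_{\sigma(\tau)}$.

We have $f_+(x)\le Ce^{\lambda x}$ for $0\le\lambda\le1$. The Gaussian trace formula and Eq. (A1) give

$$
{\rm tr}|V_\sigma|^2\le CZ_B\min_{0\le\lambda\le1}e^{\Lambda(\lambda+\bar s/2)^2}=CZ_B\,e^{\Lambda\max(\bar s,0)^2/4}.
$$

Thus ${\rm tr}|V_\sigma|^2/Z_+$ is bounded, and it tends to zero unless $\bar s=s_+$. By the triangle inequality and dominated convergence, only the constant donor path contributes.

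For that path use $(1-\sqrt{f_+})^2\le f_-\le Ce^{-s_+x/2}$. This gives ${\rm tr}|V_\sigma-V_0|^2\le CZ_B=o(Z_+)$. The proof for $W_-$ is symmetric. ∎

### B. Proof of Lemma 2

Expand all real- and imaginary-time propagators in $\Delta$. Write $g(X)$ as a Fourier integral, and write $Y$ as a derivative of $U(0,v)$ at $v=0$. Let $w$ collect the Fourier variables. By Wick's theorem and Eq. (A1), each term has the form

$$
\frac1\Omega\int dw\,G(w)\,e^{-\Lambda q^2-R_\Lambda(w)}. \tag{B1}
$$

Here $G$ is a decaying Gaussian times a polynomial with convergent coefficients. The total source strength is $q=\sum u+q_0$, where the sum runs over the variables conjugate to $X$, and $q_0$ is a bounded complex number fixed by the spin path. The quadratic polynomial $R_\Lambda$ is obtained by using $\ell$ in place of $L$. Its coefficients converge, uniformly in the path.

Shift one $u$ contour by $-q_0$, so that $q$ becomes real. On the hyperplane $q=0$, the homogeneous quadratic part of $R_\Lambda$ has nonnegative real part. This is because a normalized thermal trace of unitaries is at most one in modulus. For large $\Lambda$ the integrand is therefore bounded by $Ce^{-\Lambda q^2/2-c|w|^2}$.

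It follows that (B1) is bounded uniformly in the path. Its limit is obtained by the replacements

$$
\Omega^{-1}e^{-\Lambda q^2}\to\sqrt{\pi/\theta}\,\delta(q),\qquad R_\Lambda\to R_\infty .
$$

The corresponding term of the one-dimensional model gives the same expression. There $x(z)=x+2\theta yz$. The trace over $x$ produces $2\pi\delta(q)$, and $\int dy\,e^{-\theta y^2}/2\pi=(4\pi\theta)^{-1/2}$. For sources with $q=0$, the average over $y$ and the commutators give the covariance $-\theta(z^2+iz)$. This agrees with Eq. (A1) up to a constant, which does not contribute at $q=0$.

The path weights are summable at fixed times, so dominated convergence completes the proof. ∎

### C. Proof of Lemma 3

*The operators $\psi_n$.* Consider a term in the expansion of $e^{-h/2}$ in $\Delta$. Commuting all exponentials of $x$ to the right brings its spatial part to the form $F(y)e^{\lambda x}$, with

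$$
|\lambda|\le\tfrac12,\qquad |F(y)|\le e^{\theta/8-\theta y^2/2}.
$$

Now use ${\rm tr}|F(y)g_1(x)|^2=\|F\|_2^2\|g_1\|_2^2/2\pi$ and $g_1y=yg_1+ig_1'$, with $g_1=e^{\lambda x}g$. The series for $\psi_1$ and $\psi_2$ converge, and for $\theta\le1$,

$$
\|\psi_1\|\le C\theta^{-1/4}e^{\Delta/4},\qquad \|\psi_2\|\le C\theta^{-3/4}e^{\Delta/4}. \tag{C1}
$$

The series solve the imaginary-time Schrödinger equation weakly. Applying bounded spectral projections of $h$ shows that they agree with the spectral definition of $e^{-h/2}$, although $h$ is unbounded below.

*Scattering.* In the momentum representation $x=i\partial_y$. In the equation $h\chi=E\chi$, substitute

$$
\chi_\sigma=|s_\sigma|^{-1/2}e^{2i(Ey-\theta y^3/3)/s_\sigma}c_\sigma
$$

and rescale $y\to(1-b^2)y$. The result is Eq. (6), which we write as $c'=Ac$. It conserves $|c_+|^2-|c_-|^2$.

If $I'=A$, the substitution $c=(1+I)\tilde c$ gives

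$$
\tilde c\,'=(1+I)^{-1}AI\,\tilde c. \tag{C2}
$$

Near either infinity we can take $I=O(y^{-2})$. The coupling in Eq. (C2) is then integrable. Hence $c(\pm\infty)$ exist and are approached with a square-integrable error $O(1/|y|)$, locally uniformly in $E$.

The standard scattering theory of an integrable perturbation now applies [17]. The Jost solutions are continuous up to real $E$. Their Wronskian does not vanish there, since $|c_+(\infty)|\ge1$. So $h$ has purely absolutely continuous spectrum of multiplicity two, and the wave operators are unitary. This gives the limits $\psi_n^{\rm out}$.

Under $h_0$, the momentum increases in channel $+$ and decreases in channel $-$. The incoming amplitudes are thus $c_+(-\infty)$ and $c_-(\infty)$, and the outgoing ones are $c_+(\infty)$ and $c_-(-\infty)$. The probability of a change of channel is $N(E)$.

*Flux formula.* Let $\Pi^{\rm out}$ and $\Pi^{\rm in}$ be the strong limits of $e^{iht}\Pi_+e^{-iht}$ as $t\to+\infty$ and $t\to-\infty$. They are also the limits of $e^{iht}f_+(x)e^{-iht}$. Indeed, under $h_0$ one has $x\to\pm\infty$ in channel $\pm$, in both time directions.

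The operator $\mathcal F=2\theta\psi_1\psi_2^\dagger$ is trace class. Let $\mathcal F(E)$ be the diagonal of its kernel in the spectral representation of $h$. Between states with bounded, compactly supported spectral amplitudes, Plancherel's theorem shows that $\int dt\,e^{iht}\mathcal Fe^{-iht}$ acts as $2\pi\mathcal F(E)$. Between the same states,

$$
\mathcal F=e^{-h/2}\,i[h,f_+(x)]\,e^{-h/2},
$$

so the integrand is a total time derivative. Therefore

$$
2\pi\mathcal F(E)=e^{-E}\big[\Pi^{\rm out}(E)-\Pi^{\rm in}(E)\big].
$$

This matrix is traceless, and ${\rm tr}[(\Pi^{\rm out}-\Pi^{\rm in})\Pi^{\rm out}]=N(E)$. Integration over $E$ gives

$$
{\rm tr}\,\mathcal F=0,\qquad {\rm tr}\,\mathcal F\Pi^{\rm out}=K/2\pi ,
$$

with absolutely convergent integrals. This is the stated formula. Equation (C1), applied with $b=0$, gives $K\le4\pi\theta\|\psi_1\|\|\psi_2\|\le Ce^{d/2}$.

*Positivity.* For large $E$, split the line at $y=0$ and at the stationary points $\pm\sqrt{E/\eta}$. On each of the four intervals, choose $I$ to vanish at the nonstationary end. Integration by parts gives

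$$
\|I\|\le C\min\big(E^{-1/4},|\Theta'|^{-1}\big),\qquad \int\|I\|\,dy\le CE^{-1/2}\ln E .
$$

By Eq. (C2), the full transfer matrix is $1+\int A\,dy+O(E^{-1/2}\ln E)$. The off-diagonal entries of $\int A\,dy$ have modulus

$$
2\pi d\,(4\eta)^{-1/3}\big|{\rm Ai}\big(-4E(4\eta)^{-1/3}\big)\big| ,
$$

which is of order $E^{-1/4}$ at its maxima. So the continuous function $N\ge0$ does not vanish identically, and $K>0$. ∎

### D. Proof of Lemma 4

Let $\gamma(t)=\int_0^\infty m(\xi)\cos(\Omega\xi t)\,d\xi$ and $\nu(t)=\min(t,\sqrt\Lambda)$. The measure $m\,d\xi$ is absolutely continuous and has a finite second moment. Hence, for $t\ge1$,

$$
c\nu^2\le\Lambda(1-\gamma)\le C\nu^2,\qquad \Lambda|\dot\gamma|\le C\nu .
$$

Equation (9) also gives

$$
L(t)=2\Lambda\gamma+i\Lambda\dot\gamma+O(1),\qquad \dot L=2\Lambda\dot\gamma+O(1),\qquad \ddot L=O(1).
$$

Write the free field as $X(t)=\gamma(t)X+R(t)$. In the free thermal state, $R(t)$ and $\dot X(t)$ have variances $O(\nu^2)$. Their covariances with $X$ and $Y$ are $O(\nu)$. Furthermore,

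$$
|\langle U(u',v')^\dagger U(u,v)\rangle_B|\le e^{-\Lambda(u-u')^2},\qquad \frac1\Omega\int du\,e^{-\Lambda u^2}=\sqrt{\frac\pi\theta}. \tag{D1}
$$

Wick's theorem therefore gives $\|R^n\Phi_a\|\le C_a\nu^n$ for $n=1,2$, and $\|\dot X(t)\Phi_a\|\le C_a\nu$. Multiplication by $X$ preserves $\mathcal A$, and $[X,R]=O(\nu)$ is a number. Thus

$$
\|X(t)\Phi_a\|+\|\dot X(t)\Phi_a\|\le C_a\nu,\qquad \|X(t)^2\Phi_a\|\le C_a\nu^2. \tag{D2}
$$

It suffices to treat $\Phi(t)=e^{-iH_\sigma t}\Pi_\sigma\Phi_a$ for each $\sigma=\pm$. The Heisenberg equations give

$$
e^{iH_\sigma t}Xe^{-iH_\sigma t}=X(t)+G(t),\qquad G=s_\sigma\Lambda(1-\gamma),
$$

with $|G|\ge c\nu^2$ and $|\dot G|\le C\nu$. Put $\tilde X=X-G$. As in adiabatic perturbation theory, dress the state by

$$
\tilde\Phi=\Big(1+\frac\Delta2\sigma_x\,r\Big)\Phi,\qquad r=\sigma\,\frac{G-\tilde X}{G^2}.
$$

We have $H_{-\sigma}-H_\sigma=\sigma X$ and $1-\sigma Xr=\tilde X^2/G^2$. With $\dot r=\partial_tr+i[H_\sigma,r]$, this gives

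$$
(i\partial_t-H)\tilde\Phi=\frac\Delta2\sigma_x\Big(\frac{\tilde X^2}{G^2}+i\dot r\Big)\Phi+\frac{\Delta^2}4\,r\,\Phi .
$$

By Eq. (D2), both this residual and $\tilde\Phi-\Phi$ have norm at most $C_a\nu^{-2}$. Duhamel's formula bounds the norm in the lemma by

$$
C_a\Big[\nu(M)^{-2}+\nu(t_1)^{-2}+\int_M^{t_1}\frac{dt}{\nu^2}\Big]\le C_a'\Big(\frac1M+\frac{t_1}{\Lambda}\Big).
$$

Since $t_1/\Lambda\to0$, the lemma follows. ∎

### E. Proof of Lemma 5

*Two stability estimates.* Represent the continuum bath on the thermal Fock space [18] with vacuum $\Xi$:

$$
X(t)=\mathsf a(g_t)+\mathsf a^\dagger(g_t),\qquad g_t(\omega)=\sqrt{S(\omega)}\,e^{i\omega t}.
$$

For a complex function $x$ on $[0,\infty)$, let $B[x]$ be the interaction-picture expression for $\Pi(t)$, with $X(t')$ replaced by $X(t')+x(t')$ in both the forward and the backward propagator. Put

$$
\mathcal P_{\sigma'\sigma}[x]=\langle\sigma',\Xi|B[x]|\sigma,\Xi\rangle .
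$$

The state $\rho_\sigma$ is a displaced thermal state, so

$$
p_\sigma(t)=\mathcal P_{\sigma\sigma}[x_\sigma],\qquad x_\sigma(t')=s_\sigma\Lambda\gamma(t').
$$

For real $x_0$ the propagators are unitary. A Dyson expansion in an additional shift $z$ gives

$$
\|B[x_0+z]-B[x_0]\|\le e^{2\|z\|_1}-1 , \tag{E1}
$$

where $\|z\|_1=\int_0^\infty|z|\,dt'$.

Next suppose $z(t')=\langle g_{t'},\zeta\rangle$ for some $\zeta\in L^2(\mathbb R)$. This shift is generated by conjugation with $e^{\mathsf a^\dagger(\zeta)}$, as in the Cameron–Martin formula. Hence

$$
\mathcal P_{\sigma'\sigma}[x+z]=\langle\sigma',\Xi|B[x]\,e^{\mathsf a^\dagger(\zeta)}|\sigma,\Xi\rangle ,
$$

and therefore

$$
\big|\mathcal P_{\sigma'\sigma}[x+z]-\mathcal P_{\sigma'\sigma}[x]\big|\le\|B[x]\|\,\big(e^{\|\zeta\|^2}-1\big)^{1/2}. \tag{E2}
$$

Both bounds are uniform in $t$.

*Reduction to shifts.* Insert the definitions of $a$ and $a'$. The first inner product in the lemma becomes an integral over $w=(u,v,u',v')$ and a sum over $\sigma,\sigma'$, with weight $\Omega^{-1}$ times a polynomial times $e^{-|w|^2}$. The integrand is a thermal expectation of operators of norm one. The region $|w|>\ln\Lambda$ therefore contributes $o(1)$, also to the second inner product. Assume from now on that $|w|\le\ln\Lambda$.

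Define

$$
A=uX+vY+\frac{s_\sigma}2\int_0^{t_1}X(t'')\,dt'',
$$

and define $A'$ in the same way with primed variables. By Wick's theorem the integrand equals $\Gamma\,\mathcal P_{\sigma'\sigma}[x]$, where

$$
|\Gamma|=e^{-\langle(A-A')^2\rangle_B/2},\qquad x(t')=i\langle X(t_1+t')A\rangle_B-i\langle A'X(t_1+t')\rangle_B .
$$

*Terms with $\sigma\ne\sigma'$.* Two integrations by parts on each half-line in Eq. (9) give

$$
|L(t)|+|\dot L(t)|\le\frac{C\Lambda}{1+\Omega^2t^2}.
$$

Thus $\|x\|_1\le C\Lambda\Omega^{-2}\ln\Lambda\le C\Lambda^2\ln\Lambda$.

On the other hand, $A-A'$ contains $\pm\int_0^{t_1}X\,dt''$. The variance of this integral is at least $c\,S(0)t_1\ge c\Lambda^{12/5}$, as one sees from the frequencies $|\omega|\le1/t_1$. The remaining part of $A-A'$ has variance $O(\Lambda\ln^2\Lambda)$. By Eq. (E1) with $x_0=0$,

$$
|\Gamma\,\mathcal P_{\sigma'\sigma}[x]|\le\exp\big(-c\Lambda^{12/5}+C\Lambda^2\ln\Lambda\big).
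$$

These terms vanish in the limit.

*Terms with $\sigma=\sigma'$.* Now $\Gamma=\langle U(u',v')^\dagger U(u,v)\rangle_B$. Using $[X(t),X]=2i\Lambda\dot\gamma(t)$, we find $x(t')=x_\sigma(t')+z(t_1+t')$, with

$$
z(t)=\Lambda\int_{-\infty}^\infty d\xi\;m(|\xi|)\,F(\Omega\xi)\,e^{-i\Omega\xi t},
$$

$$
F(\omega)=-\frac{s_\sigma}2+i\Big(u+\frac{i\omega v}{2\theta}\Big)\kappa(\omega)-i\Big(u'+\frac{i\omega v'}{2\theta}\Big)\kappa(-\omega).
$$

The function $F$ and each of its derivatives are $O\big((1+\omega^2)\ln\Lambda\big)$.

Let $\chi$ be a smooth cutoff that is supported in $[-1,1]$ and equals one near zero. With $\delta=\Lambda^{-7/20}$, split

$$
m(|\xi|)=m_1(\xi)+m_2(\xi),\qquad m_2(\xi)=[m(|\xi|)-m(0)]\,\chi(\xi/\delta),
$$

and write $z=z_1+z_2$ accordingly.

The function $m_1$ is smooth. Integrating by parts $n$ times gives $|z_1(t)|\le C_n\Lambda\ln\Lambda\,(\delta\Omega t)^{-n}$. Since $\delta\Omega t_1=\sqrt\theta\,\Lambda^{1/20}$, the choice $n=40$ yields

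$$
\int_{t_1}^\infty|z_1(t)|\,dt\le C\Lambda^{-1/10}\ln\Lambda .
$$

The part $z_2$ carries the algebraic tail. It has the form required in Eq. (E2), with

$$
\zeta(\omega)=\frac\Lambda\Omega\,\frac{m_2(\omega/\Omega)F(\omega)}{\sqrt{S(\omega)}}\,e^{-i\omega t_1}.
$$

On the support of $m_2$ we have $|m_2|\le C\delta$, $m\ge m(0)/2$ and $\kappa\ge1/2$. Therefore

$$
\|\zeta\|^2=\Lambda\int d\xi\,\frac{m_2^2\,|F|^2}{m\,\kappa}\le C\Lambda\delta^3\ln^2\Lambda=C\Lambda^{-1/20}\ln^2\Lambda .
$$

Apply Eq. (E1) to $z_1$ and Eq. (E2) to $z_2$. This gives $\mathcal P_{\sigma\sigma}[x]=p_\sigma(t)+o(1)$, uniformly in $t$ and in $|w|\le\ln\Lambda$. By Eq. (D1), the integral of $|\Gamma|$ against the absolute value of the weight is bounded. The error therefore integrates to $o(1)$. The main term integrates to $p_\sigma(t)\langle\Phi_{a'},\Pi_\sigma\Phi_a\rangle+o(1)$. ∎
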